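\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\wh{\widehat} \def\ol{\overline} \def\w{{\rm w}}

\begin{document}
\title{A Short Proof that Self-dual 2-quasi-abelian Codes\\ are Asymptotically Good}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Fan proved that self-orthogonal quasi-abelian codes of index~$2$
are asymptotically good over every finite field, and that the self-dual ones
are asymptotically good when $-1$ is a square.
We give a short, self-contained proof of their theorem, with the same
hypotheses and the same relative distance.
Our codes are generated by a random group algebra element together with a
fixed multiple of its reversal. Containing a given word is then a linear
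condition on the random element, and the linear independence of characters
replaces the enumeration of self-dual codes.
\end{abstract}

\section{Introduction}

Fix a finite field $F$ with $q$ elements.
The {\em weight} $\w(c)$ of a word $c\in F^N$ counts its non-zero entries.
A non-zero linear code $C\subseteq F^N$ has {\em rate} $\dim C/N$ and
{\em relative minimum distance} $\Delta(C)=\min_{0\ne c\in C}\w(c)/N$.
It is {\em self-orthogonal} if $C\subseteq C^\bot$ and {\em self-dual} if
$C=C^\bot$, for the euclidean inner product.
A sequence of codes is {\em asymptotically good} when the lengths tend to
infinity while the rates and the relative minimum distances stay above a
positive constant.

For an abelian group $G$ of order $n$, we read an element
$x=\sum_{g\in G}x_gg$ of the group algebra $FG$ as a word of length $n$.
The $FG$-submodules of $(FG)^2$ are the {\em $2$-quasi-abelian codes},
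or {\em $2$-quasi-$FG$ codes}.
Following \cite{LF}, those of the form $\{(x,bx)\mid x\in FG\}$
are said to be of {\em type~I}.
For cyclic $G$ these are the double circulant codes.

The study of long double circulant codes goes back to Chen, Peterson and
Weldon \cite{CPW} and Kasami \cite{K}.
Bazzi and Mitter \cite{BM} treated binary quasi-abelian codes, and
Mart\'\i nez-P\'erez and Willems \cite{MW} obtained good binary self-dual
$2$-quasi-cyclic codes.
Alahmadi, \"Ozdemir and Sol\'e \cite{AOS} obtained good $q$-ary self-dual
double circulant codes under Artin's primitive root conjecture.
Lin and Fan \cite{LF}, continuing Lin's dissertation,
proved the unconditional theorem below.

For $n>1$ coprime to $q$, write $\mu_q(n)$ for the least size of a
$q$-cyclotomic coset of ${\mathbb Z}_n$ other than $\{0\}$.
The $q$-ary entropy function is
$$
h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta),
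\qquad 0<\delta<1-q^{-1};
$$
it tends to $0$ with $\delta$.

\begin{theorem}[Lin and Fan \cite{LF}]\label{main}
Suppose that the odd integers $n_1,n_2,\dots>1$ are coprime to $q$ and that
$\log_q n_i/\mu_q(n_i)\to0$.
For each $i$, let $G_i$ be an arbitrary abelian group of order $n_i$.

{\rm(1)} There is an asymptotically good sequence $C_1,C_2,\dots$ in which
$C_i$ is a self-orthogonal $2$-quasi-$FG_i$ code of dimension $n_i-1$.

{\rm(2)} When $-1$ is a square in $F$, there is an asymptotically good
sequence $C_1,C_2,\dots$ in which $C_i$ is a self-dual $2$-quasi-$FG_i$ code
of type~I.

In both parts, given $\delta\in(0,1-q^{-1})$ with $h_q(\delta)<\frac14$,
one can have $\Delta(C_i)>\delta$ for all large $i$.
\end{theorem}

The proof in \cite{LF} works with the solutions of the quadratic equation
$b\ol b=-1$, where the bar inverts the group elements.
It classifies the primitive idempotents of $FG$ under the bar, enumerates
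the solutions, and bounds the number of codes through a given word.
It then applies the entropy bound for balanced codes from \cite{FL15}.
The estimates are repeated for part~(1).
The survey \cite{FL22} gives a probabilistic account of the theorem,
and \cite{FLe} adapts the method to negacyclic codes.

We instead fix a unit $\beta$ and put $b=\beta\ol a a^{-1}$,
with $a\in FG$ random.
Then $b\ol b=\beta\ol\beta$ holds automatically, and a word $(x,y)$ lies in
the code exactly when
$$
ay=\beta\ol a x .
$$
This equation is $F$-linear in $a$, so a rank bound controls its probability
and no codes need to be enumerated.
The bound for balanced codes is not needed either, because it suffices to
test one well-chosen translate of each word of small weight.
A single distance estimate, valid for every $\beta$, gives both parts
of the theorem.

Several ingredients have earlier sources.
The quotient $\ol a a^{-1}$ is that of Hilbert's Theorem~90, and the binary
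generator $(a,\ol a)$ underlies the bicycle codes of MacKay, Mitchison and
McFadden \cite{MMM}.
From \cite{BM,LF} we keep the union bound that groups words by the ideal
they generate.
Gaborit and Z\'emor \cite{GZ} take a union bound over orbits of words, and
shifting a word until it is light on an information set is a classical
device for cyclic codes, see \cite{Ch}.

Section~\ref{abelian} recalls the characters of $G$.
Section~\ref{2-quasi} defines the codes and proves the distance estimate.
Parts (2) and (1) of Theorem~\ref{main} are deduced in
Sections~\ref{self-dual} and~\ref{self-orth}, respectively.

\section{Abelian codes and characters}\label{abelian}

Throughout, $G$ is an abelian group of odd order $n>1$ coprime to $q$,
and $\mu=\mu_q(n)$.
The map $x\mapsto\ol x=\sum_g x_gg^{-1}$ is an involutive automorphism of
$FG$, and $\langle x,x'\rangle$ is the coefficient of $1$ in $x\ol{x'}$.

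Let $K$ be an algebraic closure of $F$, and let
$\wh G={\rm Hom}(G,K^\times)$ be the character group, with identity $\chi_0$.
We extend every function $\lambda:G\to K$ linearly, by
$\lambda(x)=\sum_gx_g\lambda(g)$.
The $n$ characters are linearly independent over $K$, and Fourier inversion
reads
\begin{equation}\label{inversion}
x_g=\frac1n\sum_{\chi\in\wh G}\chi(x)\chi(g)^{-1}.
\end{equation}
For $x,y\in FG$ we have
$$
\chi(xy)=\chi(x)\chi(y),\qquad
\chi(\ol x)=\chi^{-1}(x),\qquad
\chi^q(x)=\chi(x)^q,
$$
where $\chi^{-1}$ and $\chi^q$ are formed in the group $\wh G$.
If no character vanishes at $x$, then multiplication by $x$ is injective by
Eq.\eqref{inversion}, so $x$ is a unit. The converse is clear.
Since $n$ is odd, $\chi^{-1}\ne\chi$ whenever $\chi\ne\chi_0$.

By an {\em orbit} we mean an orbit of $\chi\mapsto\chi^q$ on
$\wh G-\{\chi_0\}$.
The orbit of a character of order $d>1$ has the same size as the
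$q$-cyclotomic coset of $n/d$ in ${\mathbb Z}_n$, namely the order of $q$
modulo $d$.
Thus there are fewer than $n$ orbits, each of size at least $\mu$.
For $x\in FG$ put
$$
S(x)=\{\chi\ne\chi_0\mid\chi(x)\ne0\}.
$$
This set is a union of orbits, and $S(ux)=S(x)$ for every unit $u$.

We shall use the following piece of linear algebra three times.

\begin{lemma}\label{linear}
Let $\lambda_1,\dots,\lambda_r:G\to K$ be linearly independent over $K$,
and let $V$ be their common kernel in $FG$.
There is a set $P\subseteq G$ of size $n-r$ such that each $x\in V$ is
determined by its restriction $x|_P=(x_g)_{g\in P}$.
In particular, a uniformly random element of $FG$ lies in $V$ with
probability at most $q^{-r}$.
\end{lemma}

\begin{proof}
Choose $r$ independent columns of the $r\times n$ matrix $(\lambda_j(g))$,
and let $P$ index the remaining columns.
\end{proof}

We also need the usual bound on the size of a Hamming ball:
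\begin{equation}\label{ball}
\big|\{v\in F^N\mid \w(v)\le\delta N\}\big|\le q^{Nh_q(\delta)},
\qquad 0<\delta<1-q^{-1}.
\end{equation}
Indeed, draw $N$ entries independently, giving probability $1-\delta$ to zero
and the smaller probability $\delta/(q-1)$ to each non-zero value.
Then every word in the ball has probability at least $q^{-Nh_q(\delta)}$.

\section{$2$-quasi-abelian codes of type I}\label{2-quasi}

For units $\beta,a\in FG$, set $b=\beta\ol a a^{-1}$ and
$$
C(\beta,a)=\{(x,bx)\mid x\in FG\}
=\{(x,y)\in(FG)^2\mid ay=\beta\ol a x\}.
$$
This is a code of type I and dimension $n$, generated by $(a,\beta\ol a)$.
Since $b\ol b=\beta\ol\beta$,
\begin{equation}\label{inner}
\big\langle(x,bx),(x',bx')\big\rangle
=\mbox{the coefficient of $1$ in }\;x\ol{x'}(1+\beta\ol\beta).
\end{equation}
Orthogonality therefore depends on $\beta$ alone.
We now fix $\beta$ and look for an $a$ that makes the distance large.
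Fix also $\delta\in(0,1-q^{-1})$ with $h=h_q(\delta)<\frac14$, and put
$\varepsilon=\frac12-2h>0$.

\begin{lemma}\label{rank}
Let $x,y\in FG$. For $a$ uniformly random in $FG$,
$$
\Pr\big(ay=\beta\ol a x\big)\le q^{-|S(y)|/2}.
$$
\end{lemma}

\begin{proof}
Form $T\subseteq S(y)$ by taking one character from each pair
$\{\chi,\chi^{-1}\}$ that meets $S(y)$, so that $|T|\ge|S(y)|/2$.
If $ay=\beta\ol a x$, then $a$ is in the kernel of each of the functions
$$
\lambda_\chi=\chi(y)\cdot\chi-\chi(\beta x)\cdot\chi^{-1},\qquad\chi\in T.
$$
A character $\chi\in T$ occurs in $\lambda_\chi$ with the non-zero
coefficient $\chi(y)$, and occurs in none of the others.
So these functions are linearly independent, and Lemma~\ref{linear} applies.
\end{proof}

Next we choose the words to be tested.
Let $S$ be a non-empty union of orbits.
Lemma~\ref{linear}, applied to the $n-1-|S|$ non-trivial characters
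outside~$S$, gives a set $P_S\subseteq G$ of size $|S|+1$ such that a word
$x$ with $S(x)=S$ is determined by $x|_{P_S}$. Put
$$
W_S=\big\{(x,y)\;\big|\;S(x)=S(y)=S,~~
\w(x|_{P_S})+\w(y|_{P_S})\le2\delta|P_S|\big\}.
$$
By Eq.\eqref{ball} with $N=2|P_S|$,
\begin{equation}\label{W}
|W_S|\le q^{2h(|S|+1)}.
\end{equation}

\begin{lemma}\label{translate}
If $a$ is a unit and $\Delta(C(\beta,a))\le\delta$, then $C(\beta,a)$ meets
some~$W_S$.
\end{lemma}

\begin{proof}
Take a non-zero codeword $(x,y)$ of weight at most $2\delta n$.
As $y$ is a unit multiple of $x$, both are non-zero and $S(x)=S(y)$;
call this set $S$.
If $S$ were empty, then $x$ and $y$ would be constant words by
Eq.\eqref{inversion}, and $(x,y)$ would have weight $2n$.
So $S\ne\emptyset$.

For $g\in G$, the translate $(gx,gy)$ is a codeword with $S(gx)=S(gy)=S$.
As $g$ runs over $G$, each entry of $x$ or $y$ visits each position of its
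half exactly once.
The average of $\w((gx)|_{P_S})+\w((gy)|_{P_S})$ is therefore
$|P_S|\,\w(x,y)/n\le2\delta|P_S|$.
Hence some translate lies in $W_S$.
\end{proof}

\begin{theorem}\label{distance}
If $q^{\varepsilon\mu}\ge8qn$, then for every unit $\beta\in FG$ there is a
unit $a\in FG$ with $\Delta(C(\beta,a))>\delta$.
\end{theorem}

\begin{proof}
Put $\eta=nq^{-\varepsilon\mu}\le\frac1{8q}$, and choose $a\in FG$ uniformly
at random.

If $a$ is not a unit, then either $\chi_0(a)=0$ or all the characters of some
orbit vanish at $a$.
By Lemma~\ref{linear}, this has probability at most
$q^{-1}+nq^{-\mu}\le\frac12+\eta<\frac34$.

By Lemma~\ref{rank} and Eq.\eqref{W}, the probability that
$ay=\beta\ol a x$ for some $(x,y)\in\bigcup_SW_S$ is at most
$$
\sum_S q^{2h(|S|+1)-|S|/2}
=q^{2h}\Big(\prod_{O}\big(1+q^{-\varepsilon|O|}\big)-1\Big)
\le q(e^\eta-1)\le2q\eta\le\frac14,
$$
where $O$ runs over the orbits and $S$ over their non-empty unions.

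So some $a$ avoids both events, and Lemma~\ref{translate} gives
$\Delta(C(\beta,a))>\delta$.
\end{proof}

\begin{corollary}\label{sequence}
Let $n_i$ and $G_i$ be as in Theorem~\ref{main}, and let $\beta_i\in FG_i$
be any units.
There are units $a_i\in FG_i$ such that the sequence $C(\beta_i,a_i)$ is
asymptotically good, with $\Delta(C(\beta_i,a_i))>\delta$ for all large $i$.
\end{corollary}

\begin{proof}
Since $n_i\ge3$, the hypothesis forces $\mu_q(n_i)\to\infty$.
Hence $n_i\to\infty$ and $\log_q(8qn_i)/\mu_q(n_i)\to0$,
so Theorem~\ref{distance} supplies $a_i$ for all large~$i$.
For the remaining indices take $a_i=1$; these finitely many codes have
positive relative minimum distance.
All the rates equal $\frac12$.
\end{proof}

\section{Self-dual $2$-quasi-abelian codes}\label{self-dual}

Here a scalar $\beta$ is enough.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Take $\beta\in F$ with $\beta^2=-1$, and apply Corollary~\ref{sequence}
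with every $\beta_i=\beta$.
Since $1+\beta\ol\beta=0$, Eq.\eqref{inner} shows that $C_i=C(\beta,a_i)$
is self-orthogonal.
Its dimension is half its length, so it is self-dual.
\end{proof}

\section{Self-orthogonal $2$-quasi-abelian codes}\label{self-orth}

Over an arbitrary $F$ we can still solve $\beta\ol\beta=-1$ away from the
trivial character.
The two cases below also occur in the enumeration of \cite{LF},
but we need only one solution.

\begin{lemma}\label{beta}
There is a unit $\beta\in FG$ with $\chi(\beta\ol\beta)=-1$ for all
$\chi\ne\chi_0$.
\end{lemma}

\begin{proof}
We construct $f:\wh G\to K^\times$ with $f(\chi_0)=1$ and
$$
f(\chi^q)=f(\chi)^q,\qquad f(\chi)f(\chi^{-1})=-1\qquad(\chi\ne\chi_0).
$$
Inversion permutes the orbits.
When it exchanges two orbits, let $f=1$ on one and $f=-1$ on the other.
When it preserves an orbit $O$, pick $\chi\in O$ and write
$\chi^{-1}=\chi^{q^m}$ with $0<m<|O|$.
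Then $|O|$ divides $2m$, so $|O|=2m$.
Choose $\zeta\in K$ with $\zeta^{q^m+1}=-1$.
Then $\zeta^{q^{2m}}=(-\zeta^{-1})^{q^m}=\zeta$, so
$f(\chi^{q^j})=\zeta^{q^j}$ is well defined on $O$, and
$f(\chi^{q^j})f(\chi^{-q^j})=(\zeta^{1+q^m})^{q^j}=-1$.

Now put $\beta_g=\frac1n\sum_\chi f(\chi)\chi(g)^{-1}$.
Raising to the $q$-th power permutes the terms, so $\beta_g\in F$.
By Fourier inversion, $\beta=\sum_g\beta_gg$ satisfies $\chi(\beta)=f(\chi)$
for every $\chi$.
Thus $\beta$ is a unit, and $\chi(\beta\ol\beta)=f(\chi)f(\chi^{-1})=-1$ for
$\chi\ne\chi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take $\beta_i\in FG_i$ from Lemma~\ref{beta} and $a_i$ from
Corollary~\ref{sequence}, and let
$$
C_i=\{(x,y)\in C(\beta_i,a_i)\mid\chi_0(x)=0\}.
$$
This is an $FG_i$-submodule of dimension $n_i-1$.
Its rate is at least $\frac13$, and $\Delta(C_i)\ge\Delta(C(\beta_i,a_i))$,
so the sequence is asymptotically good and $\Delta(C_i)>\delta$ for large $i$.
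If $\chi_0(x)=0$, then every character vanishes at $x(1+\beta_i\ol{\beta_i})$,
so this element is zero.
By Eq.\eqref{inner}, $C_i$ is self-orthogonal.
\end{proof}

\section{Conclusion}

In the code generated by $(a,\beta\ol a)$, the element $\beta$ governs
orthogonality, and $a$ can be chosen at random to secure the distance.
Both parts of the theorem of Lin and Fan thus follow from one union bound.
For a set $S$ of characters, about $q^{2h_q(\delta)|S|}$ words at most
need to be tested, and each satisfies the defining equation with probability
at most $q^{-|S|/2}$.
Comparing the two exponents gives the condition $h_q(\delta)<\frac14$.

\end{document}
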